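# Optimal scaling of polarization compensation for quantum networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Networks that distribute polarization entanglement must undo the birefringence of their fibres. Compensation by minimizing the quantum bit error rate (QBER) uses one controller per link, that is, $k=n(n-1)/2$ controllers for $n$ fully connected users. We show that, at fixed total bandwidth, fibre quality and error tolerance, $O(\sqrt k)$ controllers suffice at the same pair rate per link. More precisely, the least number of controllers is of order $n+n\sqrt L+L$, where $L=B\tau/\sqrt{12q}$. Here $B$ is the total bandwidth of the links, $\tau$ bounds the differential group delay, and $q\le1\%$ is the tolerated polarization error. The upper bound uses only filters, splitters and ordinary controllers. The matching lower bound holds for every fixed routing of the spectrum and every arrangement of continuously driven compensators. We also show how to set all controllers from QBER values in twenty measurement intervals, whatever the number of users. The results are theoretical.

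## Introduction

One broadband source of entangled photons can connect every pair of users in a network, so that each pair can run the BBM92 key distribution protocol without a trusted node [1, 2]. With polarization encoding, the price is the hardware that keeps the users' bases aligned. Compensating every wavelength channel takes $2k$ fibre polarization controllers for $k$ links. Peranić et al. [3] lowered this to $k$ by minimizing the QBER of each link, and left efficient automation of their method open. Recent deployments have the same counts, with 30 controllers for six users [4] and a six-channel controller for four users [5]. Automatic alignment has been developed for single links, using either photon pairs [6-8] or reference light [9].

Passive splitters let several links share one wavelength pair [10, 11], and Panwar et al. [12] have studied the routing resources of such networks through complete bipartite graphs. Sharing has a limit, however. Polarization mode dispersion (PMD) makes the rotation of a fibre depend on frequency [13], so one controller can correct only a limited bandwidth [14, 15]. A network squeezed into one narrow band needs few controllers but delivers few photon pairs. To our knowledge, the number of controllers needed at a given pair rate has not been determined.

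Here we determine it up to an absolute constant. Our construction uses the splitter topologies of [10-12], with group sizes chosen from the PMD. A similar packing of many links onto few endpoints is known in classical networks as traffic grooming [16]. The new results are the controller count and the proof that no other continuously controlled design with fixed routing improves its order, even with local or nonlocal PMD compensation [17].

We first describe the model and state the main theorem. We then give the construction, the lower bound and the QBER-based setting procedure, and compare the schemes in the discussion.

## Network model

A continuously pumped source emits photon pairs at angular frequencies $\omega_0\pm\delta$, with a flat spectrum over a bounded range. Their polarization state is $V|\phi^+\rangle\langle\phi^+|+(1-V)I/4$, with $V>0$. Each of the $n\ge2$ users measures in the HV and DA bases with equal probability. These bases are the Stokes axes $z$ and $x$.

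Let $d(R,R')\in[0,\pi]$ be the rotation angle of $R^{-1}R'$. This is a metric on $SO(3)$, invariant under transposition and under left and right multiplication. Each photon passes once through the fibre of its user $i$, which applies a rotation $R_i(\omega)$. We call the fibres *admissible* if

$$d(R_i(\omega),R_i(\omega'))\le\tau|\omega-\omega'|. \tag{1}$$

This says that the differential group delay (DGD) never exceeds $\tau$ [13]. PMD of all orders is allowed.

The state $|\phi^+\rangle$ has correlation matrix $D=\mathrm{diag}(1,-1,1)$. If its photons undergo total rotations $G$ and $G'$, this matrix becomes $MD$, where $M=GDG'^{T}D$ is the *misalignment*. The QBER averaged over both bases is $(1-V)/2+Vf(M)$, with

$$f(M)=\frac{2-x\cdot Mx-z\cdot Mz}{4}=\frac{|Mx-x|^2+|Mz-z|^2}{8}=\frac{1+v_y^2}{2}\sin^2\frac\theta2. \tag{2}$$

Here $\theta$ and $v$ are the angle and unit axis of $M$. In particular, $\frac12\sin^2(\theta/2)\le f\le\sin^2(\theta/2)\le\theta^2/4$.

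**Lemma 1.** For rotations $M$ and $M'$:

(a) $f(M^{-1})=f(M)$ and $\sqrt{f(MM')}\le\sqrt{f(M)}+\sqrt{f(M')}$;

(b) $f(M)+f(M')\ge d(M,M')^2/(2\pi^2)$.

*Proof.* Part (a) follows from the middle expression in (2), since $|M^{-1}u-u|=|Mu-u|$ and $|MM'u-u|\le|M'u-u|+|Mu-u|$. For (b), the angles of $M$ and $M'$ satisfy $\theta+\theta'\ge d=d(M,M')$. Hence

$$2f(M)+2f(M')\ge1-\cos\frac{\theta+\theta'}2\cos\frac{\theta-\theta'}2\ge1-\cos\frac d2=2\sin^2\frac d4.$$

Finally, $\sin^2u\ge8u^2/\pi^2$ on $[0,\pi/4]$. ∎

A *compensation scheme* has three parts.

1. **A fixed routing.** For real $\delta$, the photon at $\omega_0+\delta$ goes to user $i$ and its partner to user $j$ with probability $p_{ij}(\delta)=p_{ji}(-\delta)$, where $\sum_{i,j}p_{ij}(\delta)\le1$. This covers filters, splitters and wavelength-selective switches in a fixed state. The pair rate of a link is proportional to its bandwidth $b_{ij}=\int p_{ij}\,d\delta$.
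2. **Optics containing $m$ controllers.** Their joint setting is a point of $SO(3)^m$. A photon sent to user $i$ undergoes $AR_i(\omega)A'$. The rotations $A$ and $A'$ may depend in any way on the link, the frequency and the setting, but not otherwise on the fibres. Controllers may therefore be shared, cascaded, placed at the receivers or combined with birefringent delays. Any other device with up to three real parameters counts as one controller.
3. **A rule** that gives a setting for every admissible family of fibres. The scheme is *continuous* if this rule is continuous in the uniform distance between fibres, so that a small drift never forces a jump.

The polarization error of a link and its QBER are

$$q_{ij}=\frac1{b_{ij}}\int f(M_{ij}(\delta))\,p_{ij}(\delta)\,d\delta,\qquad Q_{ij}=\frac{1-V}2+Vq_{ij}. \tag{3}$$

A scheme is *valid* if every link has $b_{ij}\ge b$ and $q_{ij}\le q$ for all admissible fibres. We put

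$$B=kb,\qquad W=\frac{\sqrt{12q}}{\tau},\qquad L=\frac BW.$$

As shown below, $W$ is a bandwidth that one controller can serve, so $L$ counts how many such bands the network fills.

**Theorem 1.** Let $0<q\le0.01$. The least number $m^*$ of controllers in a valid continuous scheme satisfies

$$\max\Big\{n-1,\ \frac{n\sqrt L}{16},\ \frac L{24}\Big\}\le m^*\le\max\{2n+4n\sqrt L,\ 2L\}.$$

For fixed $L$ and all large $n$, $m^*\le(\sqrt{2L}+2)n$. For $L\le1/4$, $m^*$ is $n-1$ or $n$.

## Compensation with shared controllers

A *band* consists of an interval of positive detunings and two sets of users, $S$ and $T$. A balanced splitter divides the signal photons of the interval among $S$, and another divides the idler photons among $T$. Every splitter output has a frequency-independent controller, except the idler output of one user $r\in T$. The band thus has $|S|+|T|-1$ controllers. Outputs that belong to the same user are then multiplexed into that user's fibre.

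**Lemma 2.** In a band of width $W'$, the controllers can be set, continuously in the fibres, so that every signal-idler combination has error at most $\tau^2W'^2/12$.

*Proof.* Let $G$ be the rotation of the uncontrolled path at the centre $\delta_c$ of the band. Set the controllers so that, at $\delta_c$, every idler path has total rotation $G$ and every signal path has total rotation $DGD$. These settings are continuous in the fibres, and give $M_{ij}(\delta_c)=DGD\,D\,G^TD=I$ for all $i\in S$ and $j\in T$. By (1), the angle of $M_{ij}(\delta)$ is at most $2\tau|\delta-\delta_c|$. Averaging over the band gives

$$\langle f\rangle\le\langle\sin^2(\theta/2)\rangle\le\tau^2\langle(\delta-\delta_c)^2\rangle=\tau^2W'^2/12. \tag{4}$$

∎

The controllers also absorb any constant rotations in the branches, so the splitters need not maintain polarization.

### Realization with groups of users

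Suppose first that $L\le k$, or equivalently $b\le W$. Put $a=\lfloor\sqrt{W/b}\rfloor$ and divide the users into $g=\lceil n/a\rceil$ groups of size at most $a$. Allocate disjoint bands as follows.

- Each pair of distinct groups $S,T$ receives a band of width $b|S||T|$.
- Each group $S$ receives a band with $T=S$ and width $b|S|^2/2$. Both orientations of a link contribute in this band.

Every link has bandwidth exactly $b$. No band is wider than $W$, so the scheme is valid by Lemma 2. Each user is fed by $g+1$ splitter outputs, and there are $g(g+1)/2$ bands. Therefore

$$m=(g+1)n-\frac{g(g+1)}2\le n\Big(\frac na+2\Big). \tag{5}$$

Since $a\ge\frac12\sqrt{k/L}$ and $k\ge n^2/4$, we obtain $m\le2n+4n\sqrt L$. For fixed $L$, $n/a\to\sqrt{2L}$ as $n\to\infty$. Eventually $g\le\sqrt{2L}+1$, and then $m\le(\sqrt{2L}+2)n$.

If $L>k$, give each link $\lceil L/k\rceil$ bands of its own, of equal widths adding up to $b$. Each has one controller, so $m\le2L$.

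If $L\le1/4$, then $n^2b\le W$. Send both photons of all pairs with $0<\delta<n^2b/2$ into one $1\times n$ splitter, which gives every link bandwidth $b$. One controller per output makes the rotation of that path the identity at $\omega_0$. Estimate (4), with $\delta_c=0$ and $W'=n^2b$, shows that these $n$ controllers suffice. This proves all upper bounds in Theorem 1.

### Realization without unused pairs

The group construction occupies a bandwidth $bn^2/2$ rather than $B$, because a fraction $1/n$ of the pairs sends both photons to one user. This can be avoided. Let $n=ga$, with $a$ a power of two. Inside each group, join its two halves by one band, and repeat inside each half, as in the binary hierarchy of [12]. A group then uses $a\log_2a-a+1$ internal controllers, and

$$m=n(g-2+\log_2a)-\frac{g(g-3)}2. \tag{6}$$

This realization occupies exactly $B$. With ideal components, its pair rates and singles rates equal those of a network with one dedicated channel pair per link. Its error is at most $\tau^2b^2a^4/12$.

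## Lower bound on the number of controllers

With too few controllers, two very different states of the fibres must receive the same setting. We establish this with the Borsuk-Ulam theorem, which says that every continuous odd map $S^p\to\mathbb R^p$ has a zero [18]. Using it to bound a number of adjustable parameters is an idea from nonlinear approximation theory [19].

**Lemma 3.** Let $C:[-1,1]^N\to SO(3)^m$ be continuous. There is a point $\xi$ with $C(\xi)=C(-\xi)$ that has at most $3m$ coordinates different from $\pm1$.

*Proof.* Put $p=3m$. If $N\le p$, take $\xi=0$. Otherwise let $X$ be the union of the $p$-dimensional faces of the cube. The cube is contractible and its remaining cells have dimension above $p$, so $X$ is $(p-1)$-connected. There is therefore a continuous odd map $S^p\to X$. It is built one dimension at a time, by extending over a hemisphere and reflecting [18, Section 5.3].

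Since the cube is simply connected, the components of $C$ lift to continuous unit quaternions $c_1(\xi),\dots,c_m(\xi)$. Define $H:X\to\mathbb R^p$ by

$$H_l(\xi)=\mathrm{Im}\big(c_l(\xi)\,\overline{c_l(-\xi)}\big).$$

Replacing $\xi$ by $-\xi$ conjugates the product, so $H$ is odd. By the Borsuk-Ulam theorem it vanishes at some $\xi\in X$. There $c_l(\xi)=\pm c_l(-\xi)$ for every $l$, and both signs represent the same rotation. ∎

Below, $\exp(u)$ is the rotation by $|u|$ about $u$, so $d(\exp u,\exp(-u))=2|u|$ for $|u|\le\pi/2$. We will use one consequence of the invariance of $d$ repeatedly. If the setting and one fibre of a link are held fixed, then $M_{ij}(\delta)$ moves by exactly the same distance as the other fibre.

### Frequency-independent fibres

Take $R_n=I$ and $R_i=\exp(\pi\xi_i/(2\sqrt3))$ for $i<n$, with $\xi_i\in[-1,1]^3$. If $m<n-1$, Lemma 3 gives points $\pm\xi$ with the same setting and with $|\xi_i|\ge1$ for some $i$. The two misalignments of link $\{i,n\}$ are at least $\pi/\sqrt3$ apart at every frequency. By Lemma 1(b), the two errors add up to at least $1/6>2q$, contradicting validity. Hence $m\ge n-1$.

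### Dispersive fibres

*Step 1: weights.* Divide the users into sets $U$ and $U'$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. We consider only the $K\ge(n^2-1)/4$ links with $i\in U$ and $j\in U'$. For these, put $\nu_{ij}=bp_{ij}/b_{ij}$. Then

$$\int\nu_{ij}\,d\delta=b,\qquad\sum_{i,j}\nu_{ij}(\delta)\le1,\qquad\int f(M_{ij})\,\nu_{ij}\,d\delta\le qb. \tag{7}$$

Let $h=\sqrt{240q}$, which is below $\pi/2$, and let $\Lambda=2h/\tau=\sqrt{80}\,W$. Cover the spectrum, including negative $\delta$, by consecutive cells $I_t$ of length $\Lambda$. Let $\varphi(\delta)$ be $\tau$ times the distance to the nearest cell boundary. On each cell it is a triangle of height $h$, so

$$\int_{I_t}\varphi^2d\delta=80q\Lambda,\qquad\int_{I_t}\varphi^4d\delta=(240q)^2\Lambda/5.$$

Define $w_{ijt}=\int_{I_t}\varphi^2\nu_{ij}\,d\delta$. The average of $\varphi(\delta)^2$ over shifts of the grid is $80q$, so we can choose the grid such that

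$$\sum_{i,j,t}w_{ijt}\ge80qKb. \tag{8}$$

A *slot* is a pair consisting of a user and a cell. Slot $(i,t)$ has weight $Y_{it}=\sum_jw_{ijt}$, and slot $(j,t)$ has weight $Y_{jt}=\sum_iw_{ijt}$.

*Step 2: few slots cover little weight.* Let $P$ and $P'$ be sets of at most $N$ slots each, belonging to $U$ and $U'$ respectively. Let $\Gamma$ be the sum of those $w_{ijt}$ with both $(i,t)\in P$ and $(j,t)\in P'$.

Suppose cell $t$ has $s_t$ slots in $P$ and $s'_t$ slots in $P'$. By (7), the sum $\nu$ of the corresponding densities satisfies $\nu\le1$ and $\int\nu\le bs_ts'_t$. The Cauchy-Schwarz inequality bounds the contribution of this cell by

$$\int_{I_t}\varphi^2\nu\le\Big(\int_{I_t}\varphi^4\Big)^{1/2}(bs_ts'_t)^{1/2}\le240q\sqrt{\frac{\Lambda b}5}\;\frac{s_t+s'_t}2.$$

The contribution is also at most $80q\Lambda$, and at most $N$ cells contribute. Summing each of these bounds over $t$ gives

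$$\Gamma\le60qKb\,\frac N{N_*},\qquad N_*=\max\Big\{\frac K4\sqrt{\frac{5b}\Lambda},\ \frac{3Kb}{4\Lambda}\Big\}. \tag{9}$$

*Step 3: the $m$ heaviest slots must cover most of the weight.* Let $P$ and $P'$ be the $m$ heaviest slots on each side, or all slots if there are fewer. Give the users in $U'$ identity fibres. For $i\in U$, put

$$R_i(\omega_0+\delta)=\exp\big(\varphi(\delta)\,\xi_{it}/\sqrt3\big),\qquad\delta\in I_t,\quad\xi_{it}\in[-1,1]^3, \tag{10}$$

with the identity outside the cells. These fibres are admissible, because $\varphi$ has slope $\pm\tau$ and vanishes at the cell boundaries. They depend continuously on $\xi$.

Take $\xi$ from Lemma 3. For $\delta\in I_t$, the misalignments of link $\{i,j\}$ under $\xi$ and $-\xi$ are a distance $2\varphi|\xi_{it}|/\sqrt3$ apart. Lemma 1(b) and (7) give

$$2qKb\ge\frac2{\pi^2}\sum_{i,t}Y_{it}\frac{|\xi_{it}|^2}3. \tag{11}$$

The numbers $1-|\xi_{it}|^2/3$ lie in $[0,1]$. They add up to at most $m$, since at most $3m$ coordinates differ from $\pm1$. Their sum weighted by $Y_{it}$ is therefore at most the weight of $P$. It follows from (11) that

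$$\sum_{(i,t)\notin P}Y_{it}\le\pi^2qKb.$$

Perturbing instead the fibres of $U'$, at the frequencies $\omega_0-\delta$, gives the same bound for the slots outside $P'$. By (8),

$$\Gamma\ge(80-2\pi^2)\,qKb\ge60qKb.$$

Comparison with (9) yields $m\ge N_*$. Finally, $b/\Lambda=L/(\sqrt{80}\,k)$. Also $K\ge k/2$ and $K^2/k\ge n^2/8$, the latter because $(n+1)^2(n-1)\ge n^3$. Thus

$$N_*\ge\max\Big\{\frac{\sqrt5\,n\sqrt L}{4\sqrt8\cdot80^{1/4}},\ \frac{3L}{8\sqrt{80}}\Big\}\ge\max\Big\{\frac{n\sqrt L}{16},\ \frac L{24}\Big\}.$$

This completes the proof of Theorem 1. ∎

The next two propositions show that the dispersive terms are not an artefact of the corners of $\varphi$ or of the continuity requirement. Both assume $q\le0.01$.

### Smooth fibres

**Proposition 1.** Fix $r\ge1$. Suppose a continuous scheme need only be valid for smooth fibres whose PMD vector has $s$-th frequency derivative at most $\tau^{s+1}$ for $0\le s<r$. Then still $m\ge c_r(n\sqrt{B\tau}+B\tau)$, where $c_r>0$ depends only on $r$.

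*Proof.* Choose a smooth function $\psi$ of period 1, with values in $[0,1]$, that vanishes near the integers and has mean square $1/3$. Use $\varphi(\delta)=h\psi(\delta/\Lambda)$, shifted as before. The PMD vector of (10) is $\varphi'\xi_{it}/\sqrt3$. As $h<\pi/2$, it meets the stated bounds when $\Lambda=C_r/\tau$ with a large enough constant $C_r$. Now $\int_{I_t}\varphi^4\le h^4\Lambda/3$, so Steps 1-3 hold with 5 replaced by 3 in (9). Substituting $b/\Lambda=B\tau/(C_rk)$ proves the claim. ∎

At fixed $q$, the order in Theorem 1 is therefore unchanged when higher-order PMD is bounded.

### Discontinuous control

**Proposition 2.** Suppose the optics consist of fixed rotations, which may depend on frequency, and of controllers that each photon pair meets at most $\ell\ge1$ times in total. Every valid scheme, continuous or not, has $m\ge c(n\sqrt L+L)/\ln(\ell/q)$, where $c>0$ is absolute.

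*Proof.* A scheme without controllers is continuous, so $m\ge1$. We may therefore assume $N_*\ge6$. Let $P$ and $P'$ be the $N=\lfloor N_*/3\rfloor$ heaviest slots on each side. By (9), $\Gamma\le20qKb$. By (8), the remaining slots on one side, say $U$, have total weight $Z\ge30qKb$. The weight of all slots on that side is at most $h^2Kb=240qKb$, so each remaining slot weighs at most $8Z/N$.

Consider the fibres (10) with $\xi_{it}=\pm(1,1,1)$. Round each controller to a net of $SO(3)$ with accuracy $\sqrt q/(5\ell)$ and at most $(C\ell/\sqrt q)^3$ points, where $C$ is absolute. Each misalignment moves by at most $\sqrt q/5$. By Lemma 1(a) and Minkowski's inequality, the errors stay at most $1.21q$.

As in (11), two sign patterns with the same rounded setting can differ only on slots of total weight at most $1.21\pi^2qKb<0.4Z$. A uniformly random pattern differs from a given one on remaining slots of mean total weight $Z/2$. By Hoeffding's inequality [20], this weight falls below $0.4Z$ with probability at most

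$$\exp\Big(-\frac{2(0.1Z)^2}{8Z^2/N}\Big)=e^{-N/400}.$$

At least $e^{N/400}$ rounded settings are thus needed. Hence $3m\ln(C\ell/\sqrt q)\ge N/400$, which gives the claim. ∎

## Minimization of QBER

The shared controllers can be set without reference light or basis switching. We use the fact that an expectation value is a quadratic form in the quaternion of a single rotation. The resulting ten-point minimization is known for variational circuits as free quaternion selection [21]. What must be shown here is that tuning $|S|+|T|-1$ links aligns all $|S||T|$ links of a dispersive band.

We assume calibrated controllers, meaning that any unit quaternion $c$ can be dialled. The rotations before and after a controller are unknown and stay constant during the procedure. We also need the QBER of each signal-idler combination separately. This is automatic when $S$ and $T$ are disjoint, as they are throughout realization (6). When $S=T$, a fixed idler delay longer than the detector dead time puts the combinations into separate coincidence peaks.

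With the other controllers fixed, the misalignment of a link has quaternion $O_\delta c$, where $O_\delta$ is an orthogonal $4\times4$ matrix. By (2) and (3),

$$Q(c)=c^TJc,\qquad J=\frac{1-V}2I+VF,\qquad F=\big\langle O_\delta^T\,\mathrm{diag}(0,\tfrac12,1,\tfrac12)\,O_\delta\big\rangle.$$

To *tune* the controller, measure $Q$ at the four basis quaternions $e_\alpha$ and at the six points $(e_\alpha+e_\beta)/\sqrt2$. Estimate $J$ from

$$J_{\alpha\alpha}=Q(e_\alpha),\qquad J_{\alpha\beta}=Q\Big(\frac{e_\alpha+e_\beta}{\sqrt2}\Big)-\frac{Q(e_\alpha)+Q(e_\beta)}2,$$

and dial the lowest eigenvector of the estimate. Each band is set in two rounds.

1. Tune every signal controller $i\in S$ on the combination $(i,r)$, where $r$ is the uncontrolled idler output.
2. Fix $s\in S$, and tune every idler controller $j\ne r$ on the combination $(s,j)$.

Each measured combination contains only one moving controller. All tunings of a round, in all bands, can therefore run at once.

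**Theorem 2.** Let every band have width at most $W'$, with $q_0=\tau^2W'^2/12\le0.01$. Suppose each measured QBER is accurate to within $\eta$. After twenty measurement intervals, every link satisfies

$$q_{ij}\le9\,(q_0+215\,\eta^2/V^2).$$

*Proof.* Consider one tuning, and let $\lambda_1\le\lambda_2$ be the two lowest eigenvalues of $F$. Some setting $c_0$ gives $M=I$ at the band centre, so $\lambda_1\le q_0$ by (4). Also by (4), the scalar part of $O_\delta c_0$ has mean square at least $1-q_0$.

For a unit vector $c\perp c_0$, the vectors $O_\delta c$ and $O_\delta c_0$ are orthonormal. The scalar part of $O_\delta c$ thus has mean square at most $q_0$, which gives $c^TFc\ge(1-q_0)/2$. By the min-max principle,

$$\gamma=\lambda_2-\lambda_1\ge(1-3q_0)/2\ge0.485.$$

The error $E$ in the estimate of $J$ has squared Frobenius norm at most $4\eta^2+12(2\eta)^2=52\eta^2$. Let $c_*$ be the true minimizer, $\hat c$ the dialled one, and $\chi$ the angle between them. The excess $\Delta=\hat c^TF\hat c-\lambda_1$ is at least $\gamma\sin^2\chi$. Since $\hat c$ minimizes the form $J+E$,

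$$V\Delta\le\mathrm{tr}\,E(c_*c_*^T-\hat c\hat c^T)\le\sqrt{104}\,\eta\,|\sin\chi|.$$

Hence $\Delta\le104\eta^2/(\gamma V^2)\le215\eta^2/V^2$. Every tuned combination therefore has error at most $q_0+215\eta^2/V^2$, and round 2 does not disturb the combinations tuned in round 1.

For any $i\in S$ and $j\in T$, the definition of $M$ gives, at every frequency in the band,

$$M_{ij}=M_{ir}\,M_{sr}^{-1}\,M_{sj}.$$

Lemma 1(a) and Minkowski's inequality yield $\sqrt{q_{ij}}\le\sqrt{q_{ir}}+\sqrt{q_{sr}}+\sqrt{q_{sj}}$. All three combinations on the right were tuned. When $S=T$, the error of a link is the mean over its two orientations, so it obeys the same bound. ∎

By Hoeffding's inequality, $\ln(20m/\epsilon)/(2\eta^2)$ independent sifted events per estimate make all $10m$ estimates accurate with probability at least $1-\epsilon$. Choosing $q_0=q/18$ and $\eta^2=V^2q/3870$ gives tolerance $q$. The order in Theorem 1 is thus reached with QBER data alone.

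## Discussion

Table 1 evaluates (6) for a 60 nm source as in [3], taken as flat, which gives $B=23.5$ rad/ps. We assume $\tau=0.1$ ps for illustration. All rows have the same pair rate per link.

Table 1. Number of controllers in a full-mesh network, calculated from the formulas above

| Method | $n=16$ | $n=32$ | $n=64$ | $n=128$ | Error bound (4) |
|---|---|---|---|---|---|
| One controller per channel [3, 4] | 240 | 992 | 4032 | 16256 | 0.004% |
| One controller per link [3] | 120 | 496 | 2016 | 8128 | 0.004% |
| Shared controllers, $g=8$ | 92 | 236 | 556 | 1260 | 0.052% |
| Shared controllers, $g=4$ | 62 | 158 | 382 | 894 | 0.82% |

Sharing trades a small, bounded error for a saving that grows with the network. For four users, (6) gives five controllers instead of six. For 128 users the saving is six- to ninefold. If the controllers are set by Theorem 2, the guaranteed error is nine times the tabulated one plus the statistical term. For $g=8$ the first part is below 0.5%.

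Theorem 1 also gives the price of a higher rate. For $1\le L\le k$, the optimal count is of order $n\sqrt{B\tau}\,q^{-1/4}$, so it grows only as the square root of the bandwidth or the DGD. In large networks, one controller per link is of optimal order only when the bandwidth of a single link is comparable to $W$.

Several limitations remain. The constants are not optimized, and the leading terms $\sqrt2\,n\sqrt L$ and $n\sqrt L/16$ differ by a factor of about 23. The lower bound does not cover routing that adapts to the state of the fibres. The model omits polarization-dependent loss and excess component loss, and treats $V$ as given. Wider bands suffer more chromatic broadening, which raises accidental coincidences unless it is compensated. Finally, tuning a shared controller interrupts every link that passes through it. Bands can be tuned one at a time while the others generate key, but we make no claim about elapsed time, which depends on the count rates.

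## Conclusion

At fixed total bandwidth, DGD and error tolerance, a full-mesh network with $k$ links needs only of the order of $\sqrt k$ polarization controllers, rather than $k$. For fixed routing and continuous control, the optimal number is of order $n+n\sqrt L+L$ in every regime. It is reached with passive splitters, and the controllers can be set by a closed-form procedure from QBER values. The sharp constant, tracking of drift without interrupting a band, and an experimental test remain open.

## List of references

1. Bennett CH, Brassard G, Mermin ND. Quantum cryptography without Bell's theorem. Phys. Rev. Lett. 1992;68:557.
2. Wengerowsky S, Joshi SK, Steinlechner F, Hübel H, Ursin R. An entanglement-based wavelength-multiplexed quantum communication network. Nature. 2018;564:225-8.
3. Peranić M, Clark M, Wang R, Bahrani S, Alia O, Wengerowsky S et al. A study of polarization compensation for quantum networks. EPJ Quantum Technol. 2023;10:30. arXiv:2208.13584.
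4. Wang R, Clark MJ, Alia O, Bahrani S, Aktas D, Peranić M et al. Dynamic entanglement distribution for multi-user and multi-protocol quantum networking. 2026. arXiv:2607.15262.
5. Borges G, Salari S, Panwar E, Puliyil S, Kakade K, Rapčan P et al. A deployed four-city entanglement-based QKD network with real-time key delivery, benchmarked against finite-key security bounds. 2026. arXiv:2611.17265.
6. Shi Y, Poh HS, Ling A, Kurtsiefer C. Fibre polarization state compensation in entanglement-based quantum key distribution. Opt. Express. 2021;29:37075-80.
7. Kindler R, Handsteiner J, Kysela J, Zhu K, Liu B, Zeilinger A. State independent QKD. 2023. arXiv:2310.03468.
8. Efficient polarization-entangled state compensation in quantum entanglement distribution. 2025. PMID 40515289.
9. Shi Q, Trad E, Chénedé J, Vogl T. Broadband polarization compensation with link segment reconstruction for quantum optical links. 2026. arXiv:2607.17400.
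10. Joshi SK, Aktas D, Wengerowsky S, Lončarić M, Neumann SP, Liu B et al. A trusted node-free eight-user metropolitan quantum communication network. Sci. Adv. 2020;6:eaba0959.
11. Liu X et al. 40-user fully connected entanglement-based quantum key distribution network without trusted node. PhotoniX. 2022;3:2.
12. Panwar E, Borges G, Salari S, Kakade K, Puliyil S, Rapčan P et al. Exact resource laws for passive wavelength routing in entanglement networks. 2026. arXiv:2608.29911.
13. Gordon JP, Kogelnik H. PMD fundamentals: polarization mode dispersion in optical fibers. Proc. Natl. Acad. Sci. USA. 2000;97:4541-50.
14. Rodimin V, Kravtsov K, Chua RM, De Santis G, Ponasenko A, Kurochkin Y et al. Impact of polarization mode dispersion on entangled photon distribution. 2024. arXiv:2408.01754.
15. Rodimin V, Kravtsov K, Chua RM, Zhang X, Ponasenko A, Kurochkin Y et al. Broadband characterization of polarization mode dispersion for quantum communication channels. 2026. arXiv:2607.03202.
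16. Bermond JC, Coudert D. Traffic grooming in unidirectional WDM ring networks using design theory. IEEE International Conference on Communications. 2003.
17. Shtaif M, Antonelli C, Brodsky M. Nonlocal PMD compensation in the transmission of non-stationary streams of polarization entangled photons. 2010. arXiv:1012.2013.
18. Matoušek J. Using the Borsuk-Ulam Theorem. Springer; 2003.
19. DeVore RA, Howard R, Micchelli C. Optimal nonlinear approximation. Manuscripta Math. 1989;63:469-78.
20. Hoeffding W. Probability inequalities for sums of bounded random variables. J. Am. Stat. Assoc. 1963;58:13-30.
21. Wada K, Raymond R, Sato Y, Watanabe HC. Sequential optimal selection of a single-qubit gate and its relation to barren plateau in parameterized quantum circuits. 2022. arXiv:2209.08535.

## Abbreviations

**DGD:** Differential Group Delay

**PMD:** Polarization Mode Dispersion

**QBER:** Quantum Bit Error Rate
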